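\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mS}{\mathbb S}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Supercritical SDE: a short probabilistic proof]
{Well-posedness of supercritical SDE driven by L\'evy processes: a short probabilistic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

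\begin{abstract}
We consider the stochastic differential equation (SDE)
$$
\dif X_t=\sigma_t(X_{t-})\dif Z_t+b_t(X_t)\dif t,\quad X_0=x\in\R^d,
$$
driven by a non-degenerate, possibly cylindrical, $\alpha$-stable-like process with $\alpha\in(0,2)$.
Chen, Zhang and Zhao proved that it has a unique strong solution if $\sigma$ is Lipschitz and uniformly elliptic
and $b$ is bounded and $\beta$-H\"older continuous with $\beta>1-\alpha/2$.
We give a short proof of their theorem by second moment estimates alone.
It needs no Kolmogorov equation, Zvonkin transform, It\^o formula or sewing lemma.
The main step is to condition on all jumps above a threshold adapted to each dyadic block of the drift.

\medskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} Primary: 60H10; Secondary: 60G51
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of strong existence and pathwise uniqueness for the SDE
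\begin{equation}\label{SDE}
\dif X_t=\sigma_t(X_{t-})\dif Z_t+b_t(X_t)\dif t,\quad X_0=x\in\R^d.
\end{equation}
Here $\sigma:\R_+\times\R^d\to\R^d\otimes\R^d$ and $b:\R_+\times\R^d\to\R^d$ are Borel functions, and $Z$ is a L\'evy process with
$$
\E\,\e^{\ii\xi\cdot Z_t}=\exp\Big\{t\int_{\R^d}\big(\e^{\ii\xi\cdot z}-1-\ii\xi\cdot z1_{\{|z|\leq1\}}\big)\nu(\dif z)\Big\}.
$$

Fix $\alpha\in(0,2)$. A non-degenerate $\alpha$-stable measure is one given in polar coordinates $z=r\theta$ by
$r^{-1-\alpha}\dif r\,\Sigma(\dif\theta)$, where $\Sigma$ is a finite measure on $\mS^{d-1}$ with
$\int|\xi\cdot\theta|^\alpha\Sigma(\dif\theta)>0$ for all $\xi\neq0$.
Suppose that for two such measures $\nu_1,\nu_2$,
\begin{equation}\label{Con0}
\nu_1(A)\leq\nu(A)\leq\nu_2(A)\quad\hbox{for all Borel sets }A\subset\{|z|<1\}.
\end{equation}
Suppose also that for some $\beta\in(1-\alpha/2,1)$ and $\Lambda\geq1$, and all $t\geq0$ and $x,y,\xi\in\R^d$,
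\begin{gather}
|b_t(x)|\leq\Lambda,\qquad |b_t(x)-b_t(y)|\leq\Lambda|x-y|^\beta,\label{Con1}\\
\Lambda^{-1}|\xi|\leq|\sigma_t(x)\xi|\leq\Lambda|\xi|,\qquad |\sigma_t(x)-\sigma_t(y)|\leq\Lambda|x-y|.\label{Con2}
\end{gather}

We work on any filtered probability space $(\Omega,\sF,(\sF_t)_{t\geq0},\mP)$ satisfying the usual conditions on which $Z$ is an
$(\sF_t)$-L\'evy process. A solution is an adapted c\`adl\`ag process satisfying the integral form of \eqref{SDE}.
It is strong if it is adapted to the augmented filtration of $Z$.
The theorem below is due to Chen, Zhang and Zhao \cite[Theorem 1.1]{CZZ17}; see also \cite{CZZ21}.

\begin{theorem}\label{Main}
Assume \eqref{Con0}, \eqref{Con1} and \eqref{Con2}. For every $x\in\R^d$, SDE \eqref{SDE} has a strong solution,
and any two solutions are indistinguishable.
\end{theorem}

\begin{remark}
Condition \eqref{Con0} enters only through the bound \eqref{Pic} below, which goes back to Picard \cite{Pi}.
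So the proof also covers some purely atomic measures, such as
$\nu=\sum_{i=1}^d\sum_{k\geq0}2^{\alpha k}\delta_{2^{-k}e_i}$.
\end{remark}

For Brownian noise, strong well-posedness with irregular drift originates with Zvonkin \cite{Zv} and Veretennikov \cite{Ve}.
Tanaka, Tsuchiya and Watanabe \cite{TTW} studied stable noise on the line and showed that uniqueness can fail for H\"older drifts
when $\alpha<1$. This range is called supercritical, since the drift has higher order than the generator of $Z$.
For additive noise in $\R^d$, Priola \cite{Pr1,Pr2} treated $\alpha\geq1$ and $\beta>1-\alpha/2$.
Chen, Song and Zhang \cite{CSZ} obtained supercritical results, with $\alpha>2/3$ in the cylindrical case.

All proofs of Theorem \ref{Main} known to us apply Zvonkin's transform to a solution of a nonlocal Kolmogorov equation.
In \cite{CZZ17} that equation is handled by Bony's decomposition, a Bernstein inequality in $L^p$, commutator estimates and a
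perturbation argument, and local solutions of the SDE are then patched together.
Zhao \cite{Zh} works in localized Sobolev spaces, and the short argument of Li and Zhao \cite{LZ23} for additive noise rests on his estimates.
Recently, Li and Zhao \cite{LZ26} gave a short proof of the a priori Schauder estimate for translation invariant stable operators
of order $\alpha<1$ with drift, by a conic dyadic maximum principle, and remarked that it extends to variable jump measures.
To reach Theorem \ref{Main} that way, one must still carry out the extension, solve the equation and perform the transform.

The work closest to ours is that of Butkovsky, Dareiotis and Gerencs\'er \cite[Theorem 2.1]{BDG}, who replace the Kolmogorov equation by
stochastic sewing. They treat additive noise and time-independent drift with $\beta>(1-\alpha/2)\vee(2-2\alpha)$.
This is the full range of $\beta$ only when $\alpha\geq2/3$.

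\medskip

Our argument runs as follows. Let $X,Y$ be two solutions, and let $\Pi_jb$ be the part of $b$ at frequency $2^j$.
Its Lipschitz constant is of order $2^{(1-\beta)j}$. We show that $\Pi_jb_t(X_t)-\Pi_jb_t(Y_t)$ is almost centered given $\sF_{t-h}$,
where $h$ is slightly larger than $2^{-\alpha j}$. By orthogonality, its time integral then gains a factor $h^{1/2}$.
The resulting bounds $2^{(1-\beta)j}h^{1/2}$ are summable because $\beta>1-\alpha/2$.

To prove the centering, we write $X_t$ as a known term, plus a frozen noise, plus an error much smaller than $\rho=h^{1/\alpha}$.
Conditioning on $\sF_{t-h}$ alone does not give a good mean error. A jump of size one occurs with probability of order $h$ and can change the
drift integral by order $h$, and $h^2\gg\rho$ for small $\alpha$. We therefore condition also on \emph{all jumps of size at least $\rho$}
in $(t-h,t]$, and take as the known term the solution of a Lipschitz equation driven by those jumps.
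The error is then $O(\rho h^{1/2})$ in $L^2$, for every $\alpha\in(0,2)$.

Several ingredients are borrowed. Estimating averages of the drift along the noise goes back to Davie \cite{Da} and, block by block,
to Catellier and Gubinelli \cite{CG}. Our orthogonality step is a single-scale form of the idea behind L\^e's stochastic sewing lemma \cite{Le}.
Conditioning at an earlier time and closing the estimate in a H\"older norm with values in $L^2(\Omega)$ follow \cite{Ge,BDG}.
Linearization along the segment between two solutions is used, for example, in \cite{GG}.
Freezing coefficients on a short final interval is the method of Fournier and Printems \cite{FP} and Debussche and Fournier \cite{DF},
and cutting jumps at $h^{1/\alpha}$ is standard in density estimates \cite{Wa}.
What appears to be new is the conditional approximation of Lemma \ref{Step} and its use, one block at a time, to prove uniqueness.

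\medskip

Section 2 contains standard facts and a convolution estimate. In Section 3 we prove a stability estimate for square integrable noise.
Section 4 derives Theorem \ref{Main} from it.

\medskip

Throughout, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_\infty$ is the supremum norm in all variables,
$\|\cdot\|_2$ is the norm of $L^2(\Omega)$, and $\E_s:=\E[\,\cdot\,|\sF_s]$.
We write $A\lesssim B$ if $A\leq CB$ for a deterministic constant $C$ depending only on $d,\alpha,\beta,\Lambda,\nu$,
unless stated otherwise. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\section{Preliminaries}

Let $N$ be the jump measure of $Z$ and $\tilde N(\dif t,\dif z):=N(\dif t,\dif z)-\dif t\,\nu(\dif z)$, so that
$$
Z_t=\int_0^t\!\!\int_{|z|\leq1}z\tilde N(\dif s,\dif z)+\int_0^t\!\!\int_{|z|>1}zN(\dif s,\dif z).
$$
If $\Sigma_i$ is the spherical part of $\nu_i$, then
$\int_{|z|<\rho}|\xi\cdot z|^2\nu_i(\dif z)=\frac{\rho^{2-\alpha}}{2-\alpha}\int|\xi\cdot\theta|^2\Sigma_i(\dif\theta)$,
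and the last integral is a positive definite quadratic form in $\xi$. Hence \eqref{Con0} gives
\begin{equation}\label{Pic}
\int_{|z|<\rho}|\xi\cdot z|^2\nu(\dif z)\asymp\rho^{2-\alpha}|\xi|^2,\qquad\rho\in(0,1],\ \xi\in\R^d.
\end{equation}

We shall use the classical Lipschitz theory (see \cite[Chapter IV, Section 9]{IW}; time dependence does not affect Picard's iteration).
If the noise is a square integrable L\'evy martingale and the coefficients are bounded and Lipschitz in $x$, uniformly in $t$,
then the SDE has a unique solution from any square integrable initial value.
This solution is adapted to the augmented filtration generated by the initial value and the noise.

Fix a real Schwartz function $\phi$ whose Fourier transform $\hat\phi(\xi)=\int\e^{-\ii\xi\cdot x}\phi(x)\dif x$
equals $1$ for $|\xi|\leq2$ and $0$ for $|\xi|\geq3$. Put $\phi_\eps:=\eps^{-d}\phi(\cdot/\eps)$ and $b^\eps_t:=\phi_\eps*b_t$.
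Since $\phi$ has integral one and its derivatives have integral zero, \eqref{Con1} implies
\begin{equation}\label{Moll}
\|b^\eps-b\|_\infty\lesssim\eps^\beta,\qquad\|\nabla^kb^\eps\|_\infty\lesssim\eps^{\beta-k},\quad k=1,2.
\end{equation}
Let $\psi_0:=\phi$ and $\psi_j:=\phi_{2^{-j}}-\phi_{2^{1-j}}$ for $j\geq1$, and define $\Pi_jf:=\psi_j*f$.
By \eqref{Moll},
\begin{equation}\label{Block}
b=\sum_{j\geq0}\Pi_jb\ \hbox{ uniformly},\qquad\|\nabla^k\Pi_jb\|_\infty\lesssim2^{(k-\beta)j},\quad k=0,1,2.
\end{equation}
For $j\geq1$, the function $\hat\psi_j$ vanishes outside $\{2^j\leq|\xi|\leq3\cdot2^j\}$. This is used only in the next lemma.

\begin{lemma}\label{Conv}
Let $c_1,c_2,c_3>0$ and $j\geq1$. Let $\mu$ be a probability measure on $\R^d$ such that
$$
\int|y|\mu(\dif y)\leq c_1,\qquad\Big|\int\e^{\ii\xi\cdot y}\mu(\dif y)\Big|\leq\exp(-c_22^{c_3j})\quad\hbox{for }|\xi|\geq2^j.
$$
Then for all bounded Borel functions $f$ and $x\in\R^d$,
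$$
\Big|\int\nabla\Pi_jf(x+y)\mu(\dif y)\Big|\leq C(d,c_1,c_2,c_3)\,2^{-j}\|f\|_\infty.
$$
\end{lemma}

\begin{proof}
In this proof constants depend on $d,c_1,c_2,c_3$. The integral equals $(k*f)(x)$, where $k(x):=\int\nabla\psi_j(x+y)\mu(\dif y)$.
Since $\hat k(\xi)=\ii\xi\hat\psi_j(\xi)\int\e^{\ii\xi\cdot y}\mu(\dif y)$, Fourier inversion gives
$\|k\|_\infty\lesssim2^{(d+1)j}\exp(-c_22^{c_3j})$. Also,
$$
\int|x|\,|k(x)|\dif x\leq\int(|x|+c_1)|\nabla\psi_j(x)|\dif x\lesssim2^j.
$$
Splitting the integral at $|x|=4^j$, we get
$\int|k(x)|\dif x\lesssim4^{dj}\|k\|_\infty+4^{-j}2^j\lesssim2^{-j}$.
\end{proof}

\section{Stability for square integrable noise}

In this section we keep \eqref{Con2} and replace the assumptions on $Z$ by the following.

\medskip
\noindent{\bf (H)}\quad $\nu$ satisfies \eqref{Pic}, $\int|z|^2\nu(\dif z)<\infty$, and $Z_t=\int_0^t\!\int_{\R^d}z\tilde N(\dif s,\dif z)$.
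\medskip

\noindent Initial values are now allowed to be any $\sF_0$-measurable elements of $L^2(\Omega)$.
Since the coefficients are bounded, It\^o's isometry shows that every solution satisfies
\begin{equation}\label{Incr}
\E_s|X_t-X_s|^2\lesssim t-s,\qquad0\leq t-s\leq1.
\end{equation}
Our goal is the following estimate.

\begin{theorem}\label{Stab}
Assume {\bf (H)} and \eqref{Con2}, and let $b,\tilde b$ satisfy \eqref{Con1}.
Let $X$ and $Y$ be solutions on $[0,T]$ with the same $\sigma$ and $Z$, and with drifts $b$ and $\tilde b$ respectively.
Then, for a constant $C=C(T,d,\alpha,\beta,\Lambda,\nu)$,
$$
\sup_{t\leq T}\|X_t-Y_t\|_2\leq C\big(\|X_0-Y_0\|_2+\|b-\tilde b\|_\infty\big).
$$
\end{theorem}

\subsection{One solution on a short interval}

Let $\rho\in(0,1]$, $h:=\rho^\alpha$ and $0\leq s<t=s+h\leq T$. For $r\in[s,t]$ write $Z_r-Z_s=S_r+L_r$, where
$$
S_r:=\int_s^r\!\!\int_{|z|<\rho}z\tilde N(\dif q,\dif z),\qquad L_r:=\int_s^r\!\!\int_{|z|\geq\rho}z\tilde N(\dif q,\dif z).
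$$
Let $\sG$ be the $\sigma$-field generated by $\sF_s$ and $(L_r)_{r\in[s,t]}$. The process $S$ is independent of $\sG$.

\begin{lemma}\label{Step}
There is a $\sG$-measurable random vector $\bar X_t$ such that
$$
X_t=\bar X_t+\int_s^t\sigma_r(X_s)\dif S_r+R_t,\qquad\E_s|R_t|^2\lesssim\rho^2h.
$$
The same holds for $Y$.
\end{lemma}

\begin{proof}
Let $\bar X$ solve the Lipschitz equation
$$
\bar X_r=X_s+\int_s^rb^\rho_q(\bar X_q)\dif q+\int_s^r\sigma_q(\bar X_{q-})\dif L_q,\qquad r\in[s,t].
$$
Then $\bar X_t$ is $\sG$-measurable. The error $R_r:=X_r-\bar X_r-\int_s^r\sigma_q(X_s)\dif S_q$ equals
\begin{align*}
R_r&=\int_s^r\big[b_q(X_q)-b^\rho_q(\bar X_q)\big]\dif q+\int_s^r\big[\sigma_q(X_{q-})-\sigma_q(\bar X_{q-})\big]\dif L_q\\
&\quad+\int_s^r\big[\sigma_q(X_{q-})-\sigma_q(X_s)\big]\dif S_q.
\end{align*}
Fix $A\in\sF_s$ with $\mP(A)>0$ and write $\E_A:=\E[\,\cdot\,|A]$.
By \eqref{Moll}, $|b_q(x)-b^\rho_q(y)|\lesssim\rho^{\beta-1}(\rho+|x-y|)$. By {\bf (H)},
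$\int_{|z|\geq\rho}|z|^2\nu(\dif z)\lesssim1$ and $\int_{|z|<\rho}|z|^2\nu(\dif z)\lesssim\rho^{2-\alpha}$.
The Cauchy--Schwarz inequality and It\^o's isometry therefore give
$$
\E_A|R_r|^2\lesssim(h\rho^{2\beta-2}+1)\int_s^r\big(\rho^2+\E_A|X_q-\bar X_q|^2\big)\dif q+\rho^{2-\alpha}\int_s^r\E_A|X_q-X_s|^2\dif q.
$$
Here $h\rho^{2\beta-2}=\rho^{\alpha+2\beta-2}\leq1$. Since $\rho^{2-\alpha}h=\rho^2$, estimate \eqref{Incr} and the definition of $R$ yield
$$
\rho^{2-\alpha}\E_A|X_q-X_s|^2\lesssim\rho^2,\qquad\E_A|X_q-\bar X_q|^2\lesssim\E_A|R_q|^2+\rho^2.
$$
Thus $\E_A|R_r|^2\lesssim\rho^2h+\int_s^r\E_A|R_q|^2\dif q$, and Gronwall's inequality gives $\E_A|R_t|^2\lesssim\rho^2h$.
As $A$ is arbitrary, the claim follows. For $Y$, use $\tilde b$ in place of $b$.
\end{proof}

\subsection{The difference of two solutions}

Since $2-\beta<1+\alpha/2$, we can fix $\gamma\in(0,1)$, depending only on $\alpha$ and $\beta$, such that
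$$
\kappa:=\gamma(1+\alpha/2)-(2-\beta)>0.
$$
Set $\rho_j:=2^{-\gamma j}$ and $h_j:=\rho_j^\alpha$. Then $2^j\rho_j\geq1$ and $\kappa<\beta$, and so
\begin{equation}\label{Exp}
2^{(1-\beta)j}h_j^{1/2}\leq2^{(2-\beta)j}\rho_jh_j^{1/2}=2^{-\kappa j},\qquad2^{-j}\leq2^{-\beta j}\leq2^{-\kappa j}.
\end{equation}
Put
$$
D_t:=X_t-Y_t,\qquad F^j_t:=\Pi_jb_t(X_t)-\Pi_jb_t(Y_t).
$$

\begin{lemma}\label{Key}
For $j\geq1$, $t\in[h_j,T]$ and $s=t-h_j$,
$$
|\E_sF^j_t|\lesssim2^{-\kappa j}\big(|D_s|+h_j^{-1/2}\E_s|D_t-D_s|\big).
$$
\end{lemma}

\begin{proof}
Use the notation of Subsection 3.1 with $\rho=\rho_j$ and $h=h_j$. Let $A:=\{|D_s|\leq1/(2\Lambda^2)\}\in\sF_s$.
Outside $A$ we have $|F^j_t|\lesssim2^{-\beta j}\lesssim2^{-\kappa j}|D_s|$, so only $A$ needs attention.

For $\lambda\in[0,1]$ let $W^\lambda:=\lambda X_t+(1-\lambda)Y_t$. Then
$$
F^j_t=BD_s+B(D_t-D_s),\qquad B:=\int_0^1\nabla\Pi_jb_t(W^\lambda)\dif\lambda.
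$$
By \eqref{Block} and \eqref{Exp}, $|B|\lesssim2^{(1-\beta)j}\leq2^{-\kappa j}h^{-1/2}$, which handles the second term.
For the first term it suffices to show that, for each $\lambda$,
\begin{equation}\label{Goal}
|\E_s\nabla\Pi_jb_t(W^\lambda)|\lesssim2^{-\kappa j}\quad\hbox{on }A.
\end{equation}

Applying Lemma \ref{Step} to $X$ and to $Y$, we get $W^\lambda=G+\zeta+R$, where $G$ is $\sG$-measurable,
$\E_s|R|\lesssim\rho h^{1/2}$, and
$$
\zeta:=\int_s^ta_r\dif S_r,\qquad a_r:=\lambda\sigma_r(X_s)+(1-\lambda)\sigma_r(Y_s).
$$
By \eqref{Block} and \eqref{Exp},
\begin{equation}\label{Err}
\E_s\big|\nabla\Pi_jb_t(W^\lambda)-\nabla\Pi_jb_t(G+\zeta)\big|\lesssim2^{(2-\beta)j}\rho h^{1/2}=2^{-\kappa j}.
\end{equation}

Let $\mu$ be a regular conditional law of $\zeta$ given $\sG$. The matrices $a_r$ are $\sF_s$-measurable and $S$ is independent of $\sG$.
Hence, almost surely, for all $\xi$,
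$$
\int\e^{\ii\xi\cdot y}\mu(\dif y)=\exp\Big\{\int_s^t\!\!\int_{|z|<\rho}\big(\e^{\ii\xi\cdot a_rz}-1-\ii\xi\cdot a_rz\big)\nu(\dif z)\dif r\Big\}.
$$
(For step functions $r\mapsto a_r$ this is the L\'evy--Khintchine formula. The general case follows by approximation in
$L^2(\dif r\otimes\mP)$ and continuity in $\xi$.) In particular, $\int|y|^2\mu(\dif y)\lesssim h\rho^{2-\alpha}\leq1$.

On $A$ we have $|a_r-\sigma_r(X_s)|\leq\Lambda|D_s|\leq1/(2\Lambda)$, so the singular values of $a_r$ lie in $[1/(2\Lambda),\Lambda]$.
Let $|\xi|\geq2^j$. Then $1/(\Lambda|\xi|)\leq\rho$. Using $1-\cos u\geq u^2/3$ for $|u|\leq1$, and then \eqref{Pic}, we find on $A$ that
$$
\int_{|z|<\rho}\big(1-\cos(\xi\cdot a_rz)\big)\nu(\dif z)\geq\frac13\int_{|z|<1/(\Lambda|\xi|)}|a_r^{\mathsf T}\xi\cdot z|^2\nu(\dif z)\geq c|\xi|^\alpha,
$$
with a deterministic $c>0$. Consequently,
$$
\Big|\int\e^{\ii\xi\cdot y}\mu(\dif y)\Big|\leq\exp(-ch|\xi|^\alpha)\leq\exp\big(-c2^{\alpha(1-\gamma)j}\big).
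$$
Lemma \ref{Conv} now gives, on $A$,
$$
\big|\E[\nabla\Pi_jb_t(G+\zeta)\,|\,\sG]\big|=\Big|\int\nabla\Pi_jb_t(G+y)\mu(\dif y)\Big|\lesssim2^{-j}\leq2^{-\kappa j}.
$$
Since $A\in\sF_s\subset\sG$, this and \eqref{Err} prove \eqref{Goal}.
\end{proof}

It remains to integrate in time and sum over the blocks.

\begin{proof}[Proof of Theorem \ref{Stab}]
For $\delta\in(0,T\wedge1]$ define
$$
K:=\sup_{0\leq s<t\leq\delta}\frac{\|D_t-D_s\|_2}{(t-s)^{1/2}},\qquad M:=\sup_{t\leq\delta}\|D_t\|_2\leq\|D_0\|_2+\delta^{1/2}K.
$$
Both are finite by \eqref{Incr}. Fix $0\leq s<t\leq\delta$ and $j\geq1$. For $r\in[0,\delta]$ write $F^j_r=m_r+\eta_r$, where
$$
m_r:=\E_{r-h_j}F^j_r\ \hbox{ if }r\geq h_j,\qquad m_r:=0\ \hbox{ if }r<h_j.
$$
We take a jointly measurable version of $m$, using the optional projection of $F^j_{\cdot+h_j}$. By Lemma \ref{Key} and \eqref{Block},
$$
\|m_r\|_2\lesssim2^{-\kappa j}(M+K),\qquad\|\eta_r\|_2\leq\|F^j_r\|_2\lesssim2^{(1-\beta)j}M.
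$$
If $r'\geq r+h_j$, then $\eta_r$ is $\sF_{r'-h_j}$-measurable and $\E_{r'-h_j}\eta_{r'}=0$, so $\E(\eta_r\cdot\eta_{r'})=0$. Hence, by \eqref{Exp},
$$
\Big\|\int_s^t\eta_r\dif r\Big\|_2^2\leq2h_j(t-s)\sup_{r\leq\delta}\|\eta_r\|_2^2\lesssim2^{-2\kappa j}(t-s)M^2.
$$
Adding the integral of $m$, we obtain
\begin{equation}\label{Sum}
\Big\|\int_s^tF^j_r\dif r\Big\|_2\lesssim2^{-\kappa j}(t-s)^{1/2}\big(M+\delta^{1/2}K\big).
\end{equation}
This also holds for $j=0$, because $\Pi_0b$ is Lipschitz. Now
$$
D_t-D_s=\sum_{j\geq0}\int_s^tF^j_r\dif r+\int_s^t(b_r-\tilde b_r)(Y_r)\dif r+\int_s^t\big[\sigma_r(X_{r-})-\sigma_r(Y_{r-})\big]\dif Z_r,
$$
and the last term has $L^2$-norm $\lesssim(t-s)^{1/2}M$. Summing \eqref{Sum} over $j$ and using the bound on $M$, we get
$$
K\leq C_0\big(\|D_0\|_2+\|b-\tilde b\|_\infty+\delta^{1/2}K\big),
$$
where $C_0\geq1$ does not depend on $\delta$. If $\delta\leq(2C_0)^{-2}$, the last term can be absorbed, and then
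$M\leq2\|D_0\|_2+\|b-\tilde b\|_\infty$. The hypotheses are invariant under deterministic time shifts,
so finitely many repetitions of this bound cover $[0,T]$.
\end{proof}

\section{Strong well-posedness of SDE \texorpdfstring{\eqref{SDE}}{(1.1)}}

We first construct a solution when the noise is square integrable.

\begin{lemma}\label{Exist}
Under {\bf (H)}, \eqref{Con1} and \eqref{Con2}, SDE \eqref{SDE} has a strong solution.
\end{lemma}

\begin{proof}
Let $X^\eps$ be the strong solution with the Lipschitz drift $b^\eps$ and initial value $x$.
The drifts $b^\eps$ satisfy \eqref{Con1} with the common constant $\Lambda\int|\phi|$.
By Theorem \ref{Stab} and \eqref{Moll}, for each $T>0$,
$$
\Delta:=\sup_{t\leq T}\|X^\eps_t-X^{\eps'}_t\|_2\leq C_T(\eps+\eps')^\beta.
$$
Inserting this in the equations and using Doob's inequality, we get
$$
\Big\|\sup_{t\leq T}|X^\eps_t-X^{\eps'}_t|\Big\|_2\leq C_T\big((\eps+\eps')^\beta+\Delta^\beta+\Delta\big)\longrightarrow0
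\quad\hbox{as }\eps,\eps'\to0.
$$
The limit $X$ of $X^\eps$ is thus c\`adl\`ag and adapted to the augmented filtration of $Z$.
By \eqref{Con1}, \eqref{Con2}, \eqref{Moll} and It\^o's isometry, both integrals in the equation for $X^\eps$ converge in $L^2(\Omega)$
to those in \eqref{SDE}.
\end{proof}

Finally, we remove the moment condition by conditioning on the absence of very large jumps.

\begin{proof}[Proof of Theorem \ref{Main}]
For integers $n\geq1$ put $Z^n_t:=\int_0^t\!\int_{|z|\leq n}z\tilde N(\dif s,\dif z)$ and $\ell_n:=\int_{1<|z|\leq n}z\,\nu(\dif z)$, and consider
\begin{equation}\label{Trunc}
\dif X_t=\sigma_t(X_{t-})\dif Z^n_t+(b_t+\sigma_t\ell_n)(X_t)\dif t,\quad X_0=x.
\end{equation}
The process $Z^n$ satisfies {\bf (H)}. The drift satisfies \eqref{Con1} with a larger constant, since $\sigma$ is bounded and Lipschitz.
By Lemma \ref{Exist}, equation \eqref{Trunc} has a strong solution $X^n$.

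Fix $T>0$, and let $\Omega_n$ be the event that $Z$ has no jump of size greater than $n$ in $[0,T]$.
Then $\mP(\Omega_n)=\exp(-T\nu\{|z|>n\})$ is positive and increases to $1$.
On $\Omega_n$ we have $Z_t=Z^n_t+\ell_nt$ for $t\leq T$, so there \eqref{SDE} and \eqref{Trunc} are the same equation on $[0,T]$.

Let $\mQ_n:=\mP(\,\cdot\,|\Omega_n)$. For each $s$, the event $\Omega_n$ belongs to the $\sigma$-field generated by $\sF_s$ and the
jumps of size greater than $n$ after time $s$. The increments of $Z^n$ after time $s$ are independent of that $\sigma$-field.
Hence, under $\mQ_n$, $Z^n$ is still an $(\sF_t)$-L\'evy process with the same law.
Moreover, a stochastic integral computed under $\mP$ is a version of the same integral under any $\mQ\ll\mP$ \cite[Chapter IV]{Pro}.
We may therefore apply Theorem \ref{Stab} to \eqref{Trunc} under $\mQ_n$, with the filtration completed.
It shows that \emph{any adapted c\`adl\`ag process which satisfies \eqref{SDE} on $[0,T]$ almost surely on $\Omega_n$
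coincides with $X^n$ on $[0,T]$ almost surely on $\Omega_n$.}

Applying this to two solutions of \eqref{SDE} and letting $n\to\infty$ and then $T\to\infty$ gives uniqueness.
Applying it to $X^m$ with $m\geq n$, which satisfies \eqref{SDE} on $\Omega_m\supset\Omega_n$, gives $X^m=X^n$ on $[0,T]$ almost surely on $\Omega_n$.
So, almost surely, the sequence $(X^n)$ is eventually constant on every bounded time interval.
Its limit is c\`adl\`ag, is adapted to the augmented filtration of $Z$, and satisfies \eqref{SDE} on $[0,T]$ on each $\Omega_n$.
It is therefore a strong solution.
\end{proof}

\end{document}
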